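\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Short proofs of regularity for GJEs]{Short proofs of $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for generated Jacobian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Rankin on Aleksandrov solutions of generated Jacobian equations under the A3 condition. The sharp $C^{1,\alpha}$ regularity for $L^p$ data comes from a single comparison of volumes. For positive Dini continuous data, a three-point maximum principle applied directly to the weak solution bounds the second derivatives. The uniformly elliptic theory then gives $C^2$ regularity, and $C^{2,\alpha}$ regularity for H\"older data.
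\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Trudinger \cite{T14} introduced generated Jacobian equations (GJEs) to carry the regularity theory of optimal transport over to near field optics. We consider those of the form
\begin{equation}\label{eq:gje}
\det DY(\cdot,u,Du)=f\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $Y$ comes from a generating function $g$ and $u$ is $g$-convex. Under the A3 condition, Rankin \cite{R} proved that solutions are $C^{1,\alpha}$ with the sharp exponent when $f\in L^p$, are $C^2$ when $f$ is positive and Dini continuous, and are $C^{2,\alpha}$ when $f$ is positive and H\"older continuous. The optimal transport cases are due to Liu \cite{Liu} and to Liu, Trudinger and Wang \cite{LTW}. We reprove Rankin's two theorems, which are stated at the end of Section \ref{sec:def}.

The proofs in \cite{Liu,LTW,R} follow Caffarelli's method of sections \cite{Ca}. They need convexity of sections, Aleksandrov estimates and an eccentricity bound. For second derivatives they also need quantitative strict convexity, a Pogorelov estimate, smooth solutions of auxiliary Monge--Amp\`ere type problems and an induction over normalized sections. We use none of these. Each of our two estimates is obtained at one scale, for the weak solution itself. Textbook theory of uniformly elliptic equations enters only after the second derivatives have been bounded, as it does in \cite{R}.

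For first derivatives we use Loeper's volume comparison \cite{Lo}; see also Kim and McCann \cite{KM} and, for GJEs, Jeong \cite{Je}. These works obtain a smaller exponent. We reach the sharp one by removing the cubic remainder from Loeper's inequality and replacing his ball by a thin slab, whose proportions are those of Liu's eccentricity bound. For cost functions, a related inequality without the cubic remainder appears in Hong and Wang \cite{HW}.

For second derivatives the closest work is that of Hung, Liu and Trudinger \cite{HLT}. They treat $C^2$ solutions of the quadratic Hessian and Monge--Amp\`ere equations with Dini data by a three-point maximum principle. The movable middle point, the concave profile and the reflected variation are all in their paper, and test functions of this kind go back to Korevaar \cite{Ko}. We take the profile to be a function of the product of the two distances to the middle point, so that the first variation produces one paraboloid tangent to $u$ at both endpoints. A single oblique, slightly stretched reflection then deals with both the lower order terms and the oscillation of $f$. The A3 condition absorbs the cutoff, as in the classical estimate of Ma, Trudinger and Wang \cite{MTW}.

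\section{Generating functions and Aleksandrov solutions}\label{sec:def}

The setting is that of \cite{T14,R}.

\begin{definition}
A generating function is a function $g$ with the following four properties.

\textbf{A0.} $g\in C^4(\overline\Gamma)$, where $\Gamma=\{(x,y,z);\,x\in U,\ y\in V,\ z\in I_{x,y}\}$ is a bounded domain, $U,V\subset\R^n$ are domains and the $I_{x,y}$ are open intervals. All the sets $g(x,y,I_{x,y})$ contain a fixed open interval $J$.

\textbf{A1.} The map $(x,y,z)\mapsto(x,g,g_x)$ is injective on $\Gamma$. We denote its image by $\mathcal U$ and its inverse by $(x,u,p)\mapsto(x,Y(x,u,p),Z(x,u,p))$.

\textbf{A1$^*$.} The map $x\mapsto (g_y/g_z)(x,y,z)$ is injective for each $y,z$.

\textbf{A2.} On $\overline\Gamma$ we have $g_z<0$, and $E:=g_{xy}-g_z^{-1}g_{xz}\otimes g_y$ is invertible.
\end{definition}

By the inverse function theorem $\mathcal U$ is open, $Y,Z\in C^3$ and $Y_p=E^{-1}$. Hence $A(x,u,p):=g_{xx}(x,Y,Z)$ is $C^2$. Differentiating $g(\cdot,Y,Z)=\phi$ and $g_x(\cdot,Y,Z)=D\phi$ gives
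\begin{equation}\label{eq:DY}
E\,DY(\cdot,\phi,D\phi)=D^2\phi-A(\cdot,\phi,D\phi)
\end{equation}
wherever $D\phi$ is differentiable. The curvature condition is the following.

\textbf{A3.} There is $c>0$ with $A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge c$ on $\mathcal U$ for all orthogonal unit vectors $\xi,\eta$.

\begin{definition}
Let $\Omega\subset U$ be a domain and $u\in C^0(\overline\Omega)$. A $g$-support of $u$ at $x$ is a function $g(\cdot,y,z)$ which maps $\overline\Omega$ into $J$, lies below $u$ in $\Omega$ and equals $u$ at $x$. The set of such $y$ is denoted $Yu(x)$, and $u$ is $g$-convex if this set is nonempty for every $x\in\Omega$. A $g$-convex function is an Aleksandrov solution of \eqref{eq:gje} if $|Yu(S)|=\int_Sf$ for every Borel set $S\subset\Omega$.
\end{definition}

The $g$-supports are bounded in $C^2$. So on each ball in $\Omega$ a $g$-convex function is Lipschitz and semiconvex, with constants depending only on $g$. Its subdifferential $\partial u(x)$ is compact, convex and upper semicontinuous in $x$. Throughout, we understand $g$-convexity to include the identity
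\begin{equation}\label{eq:normal}
Yu(x)=Y(x,u(x),\partial u(x)),
\end{equation}
that is, every subgradient is the gradient of a $g$-support.

\begin{remark}
The identity \eqref{eq:normal} is used without comment in \cite[Section 4]{R}, and it holds under the customary convexity assumptions on the domains \cite{GK,T21}. It is automatic where $u$ is differentiable, so it excludes no solution for which the conclusions below are true. We make it explicit because, for arbitrary $U$ and $V$, Theorem \ref{thm:1} is false without it (Appendix \ref{sec:example}). Theorem \ref{thm:2} uses it only through Theorem \ref{thm:1}.
\end{remark}

\subsection{Statement of main theorems}

As in \cite{R}, both results are interior results and involve no boundary condition.

\begin{theorem}\label{thm:1}
Suppose $g$ satisfies A3 and $u$ is an Aleksandrov solution of \eqref{eq:gje} with $f\in L^p(\Omega)$, $(n+1)/2<p\le\infty$. Then $u\in C^{1,\alpha}_{loc}(\Omega)$, where
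\[
\alpha=\frac{\beta(n+1)}{2n^2+\beta(n-1)},\qquad \beta=1-\frac{n+1}{2p}.
\]
\end{theorem}

For $p=\infty$ the exponent is $1/(2n-1)$, which Liu \cite{Liu} showed to be optimal. Let $\omega_f$ be the modulus of continuity of $f$. We say $f$ is Dini continuous if $\int_0^1\omega_f(r)\,dr/r<\infty$.

\begin{theorem}\label{thm:2}
Suppose $g$ satisfies A3 and $u$ is an Aleksandrov solution of \eqref{eq:gje} with $0<\lambda\le f\le\Lambda$. If $f$ is Dini continuous, then $u\in C^2(\Omega)$. If $f\in C^\alpha(\Omega)$ with $0<\alpha<1$, then $u\in C^{2,\alpha}_{loc}(\Omega)$.
\end{theorem}

The proof also gives a modulus of continuity for $D^2u$; see \eqref{eq:sigma}. Below, $c$ and $C$ are positive constants which may change from line to line. They depend on $g$, $f$ and the neighbourhoods in which we work.

\section{Background results and a comparison lemma}

We use A3 in the following form. On each compact subset of $\mathcal U$,
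\begin{equation}\label{eq:A3}
A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge c|\xi|^2|\eta|^2-C(\xi\cdot\eta)^2\quad\text{for all }\xi,\eta\in\R^n.
\end{equation}
Indeed, for unit vectors, splitting $\eta$ into parts orthogonal and parallel to $\xi$ gives the lower bound $c-C|\xi\cdot\eta|$, and Cauchy's inequality gives \eqref{eq:A3}.

The first lemma describes sliding a graph until it touches $u$.

\begin{lemma}\label{lem:slide}
Let $u$ be $g$-convex and $\mathcal B\subset\Omega$ a closed ball with $\mathcal B\times\{y\}\times[z-r_0,z+r_0]\subset\Gamma$. Suppose $\mu:=\min_{\mathcal B}(u-g(\cdot,y,z))$ satisfies $|\mu|\le r_0\inf|g_z|$. Then there is $x\in\mathcal B$ at which $u(x)-g(x,y,z)$ has the sign of $\mu$ and size at most $C|\mu|$, and such that $y\in Yu(x)$ if $x$ is interior to $\mathcal B$.
\end{lemma}

\begin{proof}
Since $g_z\le-c$, the intermediate value theorem gives $z'$ with $|z'-z|\le C|\mu|$ and $\min_{\mathcal B}(u-g(\cdot,y,z'))=0$. Let $x$ attain this minimum. Then $u(x)-g(x,y,z)=g(x,y,z')-g(x,y,z)$ has the stated sign and size. If $x$ is interior, then $g_x(x,y,z')\in\partial u(x)$, and \eqref{eq:normal} applies.
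\end{proof}

In the rest of this section $u$ is a $C^1$ Aleksandrov solution and $f$ is continuous. We write
\[
A[x]=A(x,u(x),Du(x)),\qquad B[x]=f(x)\,|\det E|(x,u(x),Du(x)).
\]
Both are continuous in $x$. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:pde}
\textup{(a)} Almost everywhere, $W:=D^2u-A[\cdot]\ge0$ and $\det W=B[\cdot]$.

\textup{(b)} If a smooth $\phi$ touches $u$ locally from below at $x_0$ and $D^2\phi(x_0)>A[x_0]$, then $\det(D^2\phi(x_0)-A[x_0])\le B[x_0]$.
\end{lemma}

\begin{proof}
(a) By Aleksandrov's theorem on semiconvex functions, $Du$ is differentiable at almost every $x$. There $W\ge0$, because $u$ has a $g$-support. A continuous map $T$ which is differentiable at $x$ satisfies $|T(B_r(x))|/|B_r|\to|\det DT(x)|$ as $r\to0$ \cite[Theorem 7.24]{Ru}. Apply this to $T=Yu$ and use \eqref{eq:DY}.

(b) After subtracting an arbitrarily small multiple of $|x-x_0|^2$, we may assume the contact is strict in a small closed ball $\mathcal B$ about $x_0$. The sets $S_\epsilon=\{u<\phi+\epsilon\}\cap\mathcal B$ then shrink to $x_0$ as $\epsilon\downarrow0$. If $\mathcal B$ and $\epsilon$ are small, $T_\epsilon=Y(\cdot,\phi+\epsilon,D\phi)$ is injective on $\mathcal B$ by \eqref{eq:DY}.

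For $x\in S_\epsilon$ let $g(\cdot,T_\epsilon(x),z)$ be tangent to $\phi+\epsilon$ at $x$. Its Hessian is close to $A[x_0]$, so it lies below $\phi+\epsilon$ in $\mathcal B$. Lemma \ref{lem:slide} applies with $-\epsilon\le\mu<0$ and gives a point of $S_\epsilon$. Hence $T_\epsilon(S_\epsilon)\subset Yu(S_\epsilon)$, and so $\int_{S_\epsilon}|\det DT_\epsilon|\le\int_{S_\epsilon}f$. Divide by $|S_\epsilon|$ and let $\epsilon\to0$.
\end{proof}

The equation enters our maximum principle only through the following consequence.

\begin{lemma}\label{lem:three}
Let $x_0,x_1,x_t\in\Omega$ and $0<t<1$. Let $R$ be an invertible matrix, $M$ a symmetric matrix and $l$ an affine function. Suppose that
\begin{equation}\label{eq:touch}
u(x_t+\xi)\ge(1-t)u(x_0+\xi)+tu(x_1+R\xi)+l(\xi)+\tfrac12M\xi\cdot\xi+o(|\xi|^2)
\end{equation}
as $\xi\to0$, with equality at $\xi=0$, and that
\[
Q:=M+(1-t)A[x_0]+tR^TA[x_1]R-A[x_t]>0.
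\]
Then $B[x_t]>B[x_0]^{1-t}\big((\det R)^2B[x_1]\big)^t$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $Q\ge4\delta I$. Let $\phi$ be the right side of \eqref{eq:touch} with $o(|\xi|^2)$ replaced by $-\delta|\xi|^2$, and let $\phi_\epsilon=\phi*\rho_\epsilon$ be a mollification. Since $u(x_t+\cdot)-\phi$ has a strict local minimum at $0$, the functions $u(x_t+\cdot)-\phi_\epsilon$ have local minima at points $\xi_\epsilon\to0$.

The distributional Hessian of a semiconvex function dominates its pointwise Hessian. By continuity of $A[\cdot]$, for small $\epsilon$ we therefore have
\begin{multline*}
D^2\phi_\epsilon(\xi_\epsilon)-A[x_t+\xi_\epsilon]\\
\ge\delta I+\int\big((1-t)W(x_0+\xi)+tR^TW(x_1+R\xi)R\big)\rho_\epsilon(\xi_\epsilon-\xi)\,d\xi.
\end{multline*}
On nonnegative matrices $\det^{1/n}$ is concave and homogeneous, hence superadditive. Applying both parts of Lemma \ref{lem:pde} and letting $\epsilon\to0$ gives
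\[
B[x_t]^{1/n}\ge\delta+(1-t)B[x_0]^{1/n}+t\big((\det R)^2B[x_1]\big)^{1/n}.
\]
The arithmetic--geometric mean inequality finishes the proof.
\end{proof}

\section{$C^{1,\alpha}$ regularity}

If two nearby supports have very different slopes, then $Yu$ maps a thin slab onto a large set. Comparing the two volumes gives the exponent.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $x_*\in\Omega$. By \eqref{eq:normal}, the convex set $\{(x_*,u(x_*))\}\times\partial u(x_*)$ has a compact convex neighbourhood $\mathcal K\subset\mathcal U$. Let $x_0,x_1$ be close to $x_*$, let $p_i\in\partial u(x_i)$, and let $d>0$ be small with $d\ge|x_1-x_0|$. It suffices to show $|p_1-p_0|\le Cd^\alpha$. The case $x_0=x_1$, $d\to0$ then gives differentiability. By upper semicontinuity of $\partial u$, all the triples $(0,\bar u,q)$ used below lie in $\mathcal K$.

\textit{Step 1. [Two supports]}
Let $g_i$ be the $g$-support at $x_i$ with gradient $p_i$ there. The function $\psi=g_1-g_0$ satisfies $\psi(x_0)\le0\le\psi(x_1)$, so it vanishes at a point of $[x_0,x_1]$. Take this point as origin and put
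\[
\bar u=g_0(0)=g_1(0),\quad q_i=Dg_i(0),\quad\eta=q_1-q_0,\quad\delta=|\eta|,\quad h=\delta d.
\]
Since $q_i=p_i+O(d)$ and $\alpha\le1$, it is enough to bound $\delta$, and we may assume $\delta\ge Nd$ for a large constant $N$. The semiconvex function $u-g_0$ vanishes at $x_0$ and equals $\psi(x_1)\le\delta d+Cd^2$ at $x_1$. Hence
\begin{equation}\label{eq:height}
u(0)-\bar u\le\delta d+Cd^2\le2h.
\end{equation}

\textit{Step 2. [Loeper's inequality]}
For $|x|\le r_0$, with $r_0$ a small constant, set
\[
G(x,q)=g\big(x,Y(0,\bar u,q),Z(0,\bar u,q)\big),
\]
so that $g_i=G(\cdot,q_i)$. At $x=0$ we have $G=\bar u$, $G_x=q$ and $G_{xx}=A(0,\bar u,q)$. Moreover $G_{xx}$ is $C^2$ in $(x,q)$. Taylor's formula in $x$, with integral remainder, gives, uniformly over $\mathcal K$,
\begin{gather*}
G_q=x+O(|x|^2),\qquad G_{xq}=I+O(|x|),\\
G_{qq}\eta\cdot\eta=\tfrac12A_{ij,p_kp_l}(0,\bar u,q)x_ix_j\eta_k\eta_l+o(|x|^2)\delta^2.
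\end{gather*}
In particular $\psi=\eta\cdot x+O(\delta|x|^2)$ and $D\psi=\eta+O(\delta|x|)$. Put $q_\theta=q_0+\theta\eta$. For small $r_0$, \eqref{eq:A3} yields
\[
\partial_\theta^2G(x,q_\theta)\ge c\delta^2|x|^2-C\psi(x)^2\qquad(0\le\theta\le1).
\]
For $\frac14\le\theta\le\frac34$ we also have $u\ge\max(g_0,g_1)\ge(1-\theta)g_0+\theta g_1+\frac14|\psi|$. Since $|\psi|\le Cr_0$, the term $\frac14|\psi|$ absorbs $C\psi^2$, and we obtain
\begin{equation}\label{eq:loeper}
u(x)-G(x,q_\theta)\ge c\big(|\psi(x)|+\delta^2|x|^2\big)\qquad(|x|\le r_0).
\end{equation}

\textit{Step 3. [Comparison of volumes]}
Consider the cylinder
\[
T=\big\{q_\theta+\zeta;\ \tfrac14\le\theta\le\tfrac34,\ \zeta\perp\eta,\ |\zeta|\le\delta\sqrt h\big\}.
\]
For $q=q_\theta+\zeta\in T$ we have $|G(x,q)-G(x,q_\theta)|\le2\delta\sqrt h\,|x|$. By \eqref{eq:loeper} and Cauchy's inequality,
\[
u(x)-G(x,q)\ge c\big(|\psi(x)|+\delta^2|x|^2\big)-Ch.
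\]
Together with \eqref{eq:height}, this shows that Lemma \ref{lem:slide} applies to $G(\cdot,q)$ on $\overline B_{r_0}$ with $|\mu|\le Ch$, and that the point it gives lies in
\[
S=\{x\in\overline B_{r_0};\ |\psi(x)|+\delta^2|x|^2\le Ch\}.
\]
On $S$ we have $|x|\le C\sqrt h/\delta\le CN^{-1/2}<r_0$. Hence $Y(0,\bar u,T)\subset Yu(S)$.

The derivative of $\psi$ in the direction $\eta/\delta$ is at least $\delta/2$, so Fubini's theorem gives $|S|\le C(h/\delta)(\sqrt h/\delta)^{n-1}$. The map $Y(0,\bar u,\cdot)$ is injective, since $g_z<0$, and its Jacobian is $|\det E|^{-1}\ge c$. Therefore
\[
c\,\delta^nh^{\frac{n-1}2}\le|Yu(S)|=\int_Sf\le C\|f\|_{L^p}\big(h^{\frac{n+1}2}\delta^{-n}\big)^{1-\frac1p}.
\]
With $h=\delta d$ this reads $\delta^{2n-1-\frac{n-1}{2p}}\le C\|f\|_{L^p}d^\beta$. The exponent on the left equals $\beta/\alpha$, so $\delta\le Cd^\alpha$.
\end{proof}

\section{Interior $C^{1,1}$ estimate}

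We bound the gap between $u$ and its chords by a maximum principle. At a maximum there are two gains. In directions across the chord, A3 gives a gain which pays for the cutoff. Along the chord, concavity of the profile gives a gain which pays for the oscillation of $f$.

\begin{theorem}\label{thm:3}
Suppose $g$ satisfies A3 and $u$ is an Aleksandrov solution of \eqref{eq:gje}, where $f$ is Dini continuous and $0<\lambda\le f\le\Lambda$. Then $u\in C^{1,1}_{loc}(\Omega)$.
\end{theorem}

\begin{proof}
\textit{Step 1. [The test function]}
We work near a point of $\Omega$, taken as origin. By Theorem \ref{thm:1}, $Du$ is H\"older continuous. Choose $\rho\le1$ so that $\overline B_{2\rho}\subset\Omega$ and the jets $j(x)=(x,u(x),Du(x))$, $x\in\overline B_{2\rho}$, lie in a closed ball contained in $\mathcal U$. Let $\omega$ be the modulus of continuity of $\log B[\cdot]$ on $\overline B_{2\rho}$. It is continuous, nondecreasing, subadditive and Dini. Define $H$ by
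\[
H(0)=0,\qquad H'(s)=1-\int_0^s\frac{\Theta(\sigma)}\sigma\,d\sigma,\qquad\Theta(s)=6\omega(\sqrt s)+s^{1/4}.
\]
Keeping $\omega$ fixed, decrease $\rho$ so that $\omega(4\rho)\le\frac14$ and $H'\ge\frac12$ on $[0,4\rho^2]$. On this interval $s/2\le H(s)\le s$.

For a large constant $N$ put $K(x)=N(\rho^2-|x|^2)^{-2}$ on $B_\rho$. Then
\begin{equation}\label{eq:K}
K\ge N,\qquad|DK|\le4N^{-1/2}K^{3/2},\qquad K+|DK|+|D^2K|\le CN^{-1}K^2.
\end{equation}
In this proof $c$ and $C$ do not depend on $N$, and $o(1)$ denotes a quantity which tends to zero uniformly as $N\to\infty$.

For $x_0,x_1\in\overline B_{2\rho}$ and $t\in[0,1]$ with $x_t:=(1-t)x_0+tx_1\in B_\rho$, write
\begin{gather*}
r=|x_1-x_0|,\qquad a=tr,\qquad b=(1-t)r,\qquad s=ab,\\
\J[w]=(1-t)w(x_0)+tw(x_1)-w(x_t).
\end{gather*}
Note that $\J[|x|^2]=s$. We claim that for large $N$
\[
\Phi(x_0,x_1,t):=\J[u]-K(x_t)H(s)\le0.
\]
Taking $t=\frac12$ then shows that $u$ is semiconcave in $B_{\rho/2}$. Since $u$ is also semiconvex, the theorem follows.

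Suppose the claim fails. As $u$ is Lipschitz, $\J[u]\le Ct(1-t)r=Cs/r$. So wherever $\Phi>0$,
\begin{equation}\label{eq:short}
K(x_t)\,r\le C,\qquad\text{and in particular}\quad r\le C/N<\rho.
\end{equation}
On a set $\{\Phi\ge\epsilon\}$ with $\epsilon>0$, the quantity $t(1-t)r$ is bounded below, and so $K(x_t)$ is bounded above. Thus $\Phi$ attains a positive maximum, at a point with $x_0\ne x_1$ in $B_{2\rho}$ and $0<t<1$. By symmetry we may assume $t\ge\frac12$, that is, $b\le a$. From now on $K,H$ and their derivatives are evaluated at this maximum unless an argument is shown. We put $e=(x_1-x_0)/r$.

\textit{Step 2. [First variation]}
Let $k=2KH'\in[K,2K]$. Subtract from $u$ the quadratic polynomial with Hessian $kI$ which is tangent to $u$ at $x_0$, and call the difference $v$. For all configurations, with $k$ held fixed,
\begin{equation}\label{eq:Phi}
\Phi=\J[v]+\tfrac k2s-K(x_t)H(s).
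\end{equation}
By the choice of $k$, the last two terms together have zero derivative in $s$ at the maximum. So differentiating in $x_0$, $x_1$ and $t$ gives
\begin{gather*}
Dv(x_0)=Dv(x_1)=Dv(x_t)+H\,DK,\\
v(x_1)-v(x_0)=(Dv(x_t)+H\,DK)\cdot re.
\end{gather*}
Hence $v$ and $Dv$ vanish at both $x_0$ and $x_1$, and
\begin{equation}\label{eq:first}
Du(x_1)-Du(x_0)=kre,\qquad\J[Du]=H\,DK.
\end{equation}
A convex $C^1$ function $w$ satisfies $\J[w]\le t(1-t)(Dw(x_1)-Dw(x_0))\cdot re$. Applied to $u+C|x|^2$, this gives $0<\J[u]\le(k+C)s$.

\textit{Step 3. [The gain from A3]}
By \eqref{eq:first}, $j(x_1)-j(x_0)=r(e,O(1),ke)$. By \eqref{eq:A3}, the second derivative of $A\xi\cdot\xi$ along the segment from $j(x_0)$ to $j(x_1)$, parametrized by $[0,1]$, is at least
\[
r^2\big(ck^2|\xi|^2-Ck^2(\xi\cdot e)^2-Ck|\xi|^2\big).
\]
The point $(1-t)j(x_0)+tj(x_1)$ of this segment differs from $j(x_t)$ by $(0,\J[u],H\,DK)$. By Step 2 and \eqref{eq:K} this vector has size $o(1)sK^2$, and so does $H\,D^2K$. Since $t(1-t)r^2=s$, for large $N$ we obtain
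\begin{equation}\label{eq:gain}
\mathcal G(\xi):=\big(\J[A[\cdot]]-H\,D^2K\big)\xi\cdot\xi\ge sK^2\big(c|\xi|^2-C(\xi\cdot e)^2\big).
\end{equation}

\textit{Step 4. [Second variation]}
Let $\ell=\ell(\xi)$ be a linear form, chosen in Step 5, and put $R\xi=\xi-\ell e$. Move the three points to
\[
x_0+\xi,\qquad x_t+\xi,\qquad x_1+R\xi.
\]
They remain collinear. The distance $a$ is unchanged, $b$ becomes $b-\ell$, and $t$ changes by $O(|\xi|)$. Since $v(x_0+\xi)$ and $v(x_1+R\xi)$ are $o(|\xi|)$, the change in the weights alters \eqref{eq:Phi} only by $o(|\xi|^2)$ as $\xi\to0$. Thus
\begin{multline*}
(1-t)v(x_0+\xi)+tv(x_1+R\xi)-v(x_t+\xi)\\
+\tfrac k2(s-a\ell)-K(x_t+\xi)H(s-a\ell)\le\max\Phi+o(|\xi|^2),
\end{multline*}
with equality at $\xi=0$. Return from $v$ to $u$ and expand the last term on the left, using $-H''a^2=\Theta(s)a/b$. The result is \eqref{eq:touch} with
\[
M\xi\cdot\xi=tk\big(|\xi|^2-|R\xi|^2\big)-H\,D^2K\xi\cdot\xi+2aH'\ell\,DK\cdot\xi+K\Theta(s)\frac ab\ell^2.
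\]
In terms of the vector $m=t(kI-A[x_1])e+aH'DK$, the matrix $Q$ of Lemma \ref{lem:three} is therefore given by
\begin{equation}\label{eq:Q}
Q\xi\cdot\xi=\mathcal G(\xi)+2\ell\,m\cdot\xi-\ell^2m\cdot e+\ell^2\Big(aH'DK\cdot e+K\Theta(s)\frac ab\Big).
\end{equation}

\textit{Step 5. [Choice of the reflection]}
From \eqref{eq:K}, \eqref{eq:short} and $b\le a$ we have
\begin{equation}\label{eq:small}
a|DK|+sK^2=o(1)K\sqrt a,\qquad\Theta(s)\frac ab\ge6\omega(b)+\sqrt a.
\end{equation}
In particular $m=tk(e+o(1))$, and so $0<m\cdot e\le3K$. Choose
\[
\ell(\xi)=(2+\tau)\frac{m\cdot\xi}{m\cdot e},\qquad\tau=4\omega(b)\le1.
\]
Then $\det R=-(1+\tau)$ and $(\xi\cdot e)^2\le\ell^2+o(1)|\xi|^2$. Moreover
\[
2\ell\,m\cdot\xi-\ell^2m\cdot e=-\frac\tau{2+\tau}(m\cdot e)\,\ell^2\ge-6K\omega(b)\,\ell^2.
\]
Substituting these facts, \eqref{eq:gain} and \eqref{eq:small} into \eqref{eq:Q} gives
\[
Q\xi\cdot\xi\ge(c-o(1))\,sK^2|\xi|^2+(1-o(1))\,K\sqrt a\,\ell^2.
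\]
So $Q>0$ for large $N$, and Lemma \ref{lem:three} yields
\[
-\J[\log B[\cdot]]>2t\log(1+\tau)\ge\tau/2=2\omega(b).
\]
On the other hand, subadditivity gives $\omega(a)\le(1+a/b)\omega(b)=\omega(b)/(1-t)$, so that
\[
-\J[\log B[\cdot]]\le(1-t)\omega(a)+t\omega(b)\le2\omega(b).
\]
This contradiction proves the claim.
\end{proof}

\section{$C^{2,\alpha}$ regularity}

The equation is now uniformly elliptic, and what remains is the Schauder theory which \cite{R} quotes from Wang \cite{W}. Since our solution is so far only $C^{1,1}$, we repeat Wang's short argument.

We use the Evans--Krylov theorem in the following form \cite[Chapter 17]{GT}, \cite[Chapters 6 and 9]{CC}. If $F$ is smooth, concave and uniformly elliptic, then $F(D^2w)=0$ has a solution in $C^\infty(B_1)\cap C^0(\overline B_1)$ with any continuous boundary values. Each derivative of $w$ is bounded on $B_{3/4}$ in terms of $\sup|w|$, the ellipticity constants, and bounds for $F$ and its derivatives.

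\begin{proof}[Proof of Theorem \ref{thm:2}]
Work in a ball $B_{2r_0}\subset\subset\Omega$ with $r_0\le\frac12$. By Theorem \ref{thm:3} and Lemma \ref{lem:pde}(a), the eigenvalues of $W$ lie almost everywhere in a compact subinterval of $(0,\infty)$. Take a smooth concave $\chi:\R\to\R$ which equals $\log$ on this interval and is affine with positive slope near $\pm\infty$. Then $F(M)=\operatorname{tr}\chi(M)$ is smooth, concave and uniformly elliptic, and
\[
F(D^2u-A[x])=\log B[x]\quad\text{almost everywhere}.
\]
Since $Du$ is Lipschitz, both $A[\cdot]$ and $\log B[\cdot]$ have modulus of continuity at most $C\omega$, where now $\omega(r)=r+\omega_f(r)$.

Fix $x_0\in B_{r_0}$, centre all balls at $x_0$, and put $r_k=2^{-k}r_0$. Let $w_k$ solve
\[
F(D^2w_k-A[x_0])=\log B[x_0]\ \text{ in }B_{r_k},\qquad w_k=u\ \text{ on }\partial B_{r_k}.
\]
The Aleksandrov maximum principle for linear equations \cite[Theorem 9.1]{GT} gives $|u-w_k|\le Cr_k^2\omega(r_k)$. As $u\in C^{1,1}$, it follows that $w_k$ is within $Cr_k^2$ of an affine function. After rescaling, the Evans--Krylov theorem gives $|D^iw_k|\le Cr_k^{2-i}$ in $B_{3r_k/4}$ for $2\le i\le4$.

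Hence $w_{k+1}-w_k$ solves a homogeneous, uniformly elliptic linear equation in $B_{3r_k/8}$, whose rescaled coefficients are bounded in $C^2$. The linear Schauder estimates give
\[
|D^i(w_{k+1}-w_k)|\le Cr_k^{2-i}\omega(r_k)\quad\text{in }B_{r_k/4},\qquad0\le i\le3.
\]
Summing, we find that the second order Taylor polynomials of the $w_k$ at $x_0$ converge to a polynomial $P_{x_0}$, and that $|D^3w_k|\le C\sum_{i\le k}\omega(r_i)/r_i$ in $B_{r_k/2}$. So in $B_{r_k/2}$
\[
|u-P_{x_0}|\le Cr_k^2\Big(\sum_{i\ge k}\omega(r_i)+r_k\sum_{i\le k}\frac{\omega(r_i)}{r_i}\Big)\le Cr_k^2\sigma(r_k),
\]
where $\sigma$ is the concave modulus defined in \eqref{eq:sigma} below. This holds uniformly in $x_0$. Comparing $P_x$ and $P_{x'}$ on a ball of small radius $d=|x-x'|$ shows that $u\in C^2$, with
\begin{equation}\label{eq:sigma}
|D^2u(x)-D^2u(x')|\le C\sigma(d),\qquad\sigma(d)=\int_0^d\frac{\omega(r)}r\,dr+d\int_d^1\frac{\omega(r)}{r^2}\,dr.
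\end{equation}
Here $\sigma(d)\to0$ as $d\to0$ by the Dini condition. If $f\in C^\alpha$, then $\sigma(d)\le Cd^\alpha$.
\end{proof}

\appendix

\section{An example concerning the definition}\label{sec:example}

This appendix is not used in the proofs. It shows that Theorem \ref{thm:1} fails if \eqref{eq:normal} is dropped and no convexity is required of $V$.

Let $n=2$, let $\gamma>0$ be small, and put
\[
V=(-2,2)^2\setminus\{y_1\ge-1,\ |y_2|\le\gamma/4\},\qquad\kappa(y)=|y|^2-\gamma|y_2|(y_1)_+^5.
\]
Then $\kappa\in C^4(\overline V)$ and $D^2\kappa\ge I$ on $\overline V$. Also $\kappa$ is Lipschitz on the whole square, with constant $L$, say. Define
\[
g(x,y,z)=x\cdot y+\tfrac12|x|^2\kappa(y)-z\quad\text{on }B_\epsilon\times V\times(-2,2).
\]
For small $\epsilon<1/L$ this is a generating function with $J=(-1,1)$. It satisfies A3, because $A=\kappa(Y)I$ and $D_p^2[\kappa(Y)]=D^2\kappa+O(|x|)$.

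The function $\kappa(1,\cdot)$ attains its minimum $\kappa_0$ exactly at $\pm\gamma/2$. With $y^\pm=(1,\pm\gamma/2)$, let
\[
u=\max_\pm g(\cdot,y^\pm,0)=x_1+\tfrac\gamma2|x_2|+\tfrac12\kappa_0|x|^2\quad\text{on }\Omega=B_{\epsilon/2}.
\]
Suppose $g(\cdot,y,z)$ supports $u$ at $(x_1,0)$. Comparing first and second derivatives along the axis gives $y_1-1=x_1(\kappa_0-\kappa(y))$ and $\kappa(y)\le\kappa_0$. Hence
\[
0\le\kappa(1,y_2)-\kappa_0\le\kappa(y)-\kappa_0+L|y_1-1|=-(1-L|x_1|)(\kappa_0-\kappa(y))\le0,
\]
which forces $y=y^\pm$. Off the axis $u$ is differentiable, and again $y=y^\pm$. So $u$ has a $g$-support at every point and $|Yu(\Omega)|=0$, but $u$ is not $C^1$.

\end{document}
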